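\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Redotted Webster algebras and intersections of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{thm}{Theorem}

\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\Ext{\mathrm{Ext}}
\def\B{\mathbb{B}}
\def\N{\mathcal{N}}
\def\htop{h_{\mathrm{top}}}
\def\hcat{h_{\mathrm{cat}}}
\def\i{\mathbf{i}}
\def\s{\mathbf{s}}

\begin{document}

\begin{abstract}
We determine the minimal complex of projectives representing the image of a projective module over a redotted Webster algebra under an arbitrary braid. The result holds in every symmetrizable type, provided the red labels are large compared with the number $k$ of black strands. The terms are indexed by $k$-tuples of intersection points of arcs, which extends the Khovanov--Seidel description from one black strand to any number. In this range the categorical entropy of a pure braid is $k$ times its topological entropy.
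\end{abstract}

\maketitle
\baselineskip 14pt

\tableofcontents

\section{Introduction}

Khovanov and Seidel \cite{KSe} categorified the Burau representation and then computed their braid group action completely. A braid sends a projective module to a complex which is read off from an arc in the punctured disc, and no term of this complex cancels. Faithfulness of the action and the growth of the complexes under iteration both follow from this description.

The Burau representation occurs in the first non-trivial weight space of a tensor product. The other weight spaces are categorified by Webster's algebras with $n$ red and $k$ black strands \cite{We1}. Khovanov and Sussan \cite{KSu} deformed these algebras by placing dots on red strands and studied the case $k=1$. Braid group actions for the deformed algebras with arbitrary $k$ appear in \cite{KLSY, We2}. These actions are defined one crossing at a time, and one would like to know what an arbitrary braid does.

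Here we answer this question in a stable range. Fix a symmetrizable Cartan datum, dominant weights $\lambda_1,\ldots,\lambda_n$ labelling the red strands, and a collection of $k$ black strands, $\nu_i$ of which have label $i$. The data are \emph{stable} if
\[
\langle \alpha_i^\vee,\lambda_p\rangle\geq \nu_i \qquad\text{for all $i$ and $p$.}
\]
For $\mathfrak{sl}_2$ this says that every red label is at least $k$. The Khovanov--Seidel case, where $k$ and all labels equal $1$, is the first example.

In Section \ref{sectionalgebras} we recall the non-cyclotomic redotted algebras and Webster's braiding functors $\B_\beta$. An idempotent $e(\i)$ is drawn as a row of red and black points on a line $\ell$. A braid $\beta$ takes the $k$ vertical lines through the black points to disjoint arcs $\gamma_1,\ldots,\gamma_k$, which we pull taut with respect to $\ell$. A choice $\s$ of one point of $\gamma_b\cap\ell$ for each $b$ gives a new row $\i(\s)$ and a turning number $d(\s)$. Our main result is the following.

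\begin{thm}
For all weights, $\B_\beta P_\i$ is represented by a complex of projectives with one term $P_{\i(\s)}$, in homological degree $d(\s)$, for each $\s\in\prod_b(\gamma_b\cap\ell)$. For stable data this complex is minimal, for every braid $\beta$.
\end{thm}

Let $\htop(\beta)$ be the topological entropy of $\beta$. For a pseudo-Anosov braid this is the logarithm of the dilatation. Our second result concerns the categorical entropy of \cite{DHKK}.

\begin{thm}
For every pure braid, $\hcat(\B_\beta)\leq k\,\htop(\beta)$. Equality holds for stable data. It also holds for the algebra $\widetilde W(n,k)$ of \cite{KSu} when $\beta$ is a cable with at least $k$ parallel copies of each strand.
\end{thm}

The proof places the algebra between two simpler ones. It degenerates to a category in which all double crossings vanish. We study that category in Sections \ref{sectionnil} and \ref{sectionresolutions} and obtain an upper bound on the minimal complex. The red dots let us move in the other direction, to a point where the black strands do not interact, and this gives a lower bound. Both comparisons are made in Section \ref{sectiondeformation}. In Section \ref{sectionmain} we see that the bounds agree in the stable range.

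Tuples of intersection points go back to Bigelow's work on Lawrence's representations \cite{Bi}. Aganagic, LePage and Rap\v{c}\'ak \cite{ALR} proposed resolving multicurves over Webster's algebras by such tuples, starting from a degenerate algebra and deforming. The shape of our complex is the one they predict. The underlying Floer theory is developed in \cite{ADLSZ}, and LePage and Shende \cite{LS} match its braiding with Webster's for $\mathfrak{sl}_2$. Guicardi \cite{Gu} studies braiding functors for Verma modules and resolves some small cases. The one-strand statements below are instances of the theory of arcs and gentle algebras \cite{HKK}. Removing one black strand at a time is modelled on the Long--Moody construction \cite{Lo}. To our knowledge, minimality for $k>1$ and the entropy formula are new.

Outside the stable range we do not determine the minimal complex, and for general braids we only bound the entropy. We use Webster's bimodules throughout and do not compare them with the Rouquier-type complexes of \cite{KSu, KLSY}.

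\section{Algebras $A_u$}
\label{sectionalgebras}

\subsection{Conventions}
We work over an infinite field $\Bbbk$. Fix a symmetrizable Cartan datum with vertex set $I$, and the usual non-zero homogeneous polynomials $Q_{ij}(y,y')=Q_{ji}(y',y)$ for $i\neq j$. Put $Q_{ii}=0$.

Let $R$ be a set of $n$ red elements, with a dominant weight $\lambda_p$ for each $p\in R$. Write $\lambda_p^i=\langle\alpha_i^\vee,\lambda_p\rangle$. Let $K$ be a set of $k$ black elements with labels $i_b\in I$, the label $i$ occurring $\nu_i$ times. We assume $I$ is finite. Let $S_\nu$ be the group of label-preserving permutations of $K$.

A complex of graded projective modules is \emph{minimal} if it has no non-zero contractible summand. Equivalently, its differential lies in the graded radical. The object $P[d]$ is in homological degree $d$.

\subsection{The algebra $A_u$}
Let $S=\Bbbk[x_{p,i,t}\mid p\in R,\ i\in I,\ 1\leq t\leq\lambda_p^i]$. Its variables are the red dots. Extend $Q$ to the set $I\sqcup R$ by
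\[
Q_{ip}(y,y')=Q_{pi}(y',y)=f_{p,i}(y):=\prod_t(y-x_{p,i,t}),\qquad Q_{pq}=0\quad(p,q\in R).
\]
Consider the quiver Hecke algebra over $S$ for these data \cite{KL, Ro}. Its idempotents $e(\i)$ are indexed by sequences containing each $p\in R$ once and each $i\in I$ exactly $\nu_i$ times. It is generated by these idempotents, dots $y_j$ and crossings $\psi_j$. Besides the evident commutation rules, the relations on $e(\i)$ are
\begin{align*}
\psi_j^2&=Q_{i_j i_{j+1}}(y_j,y_{j+1}),\\
\psi_jy_l-y_{s_j(l)}\psi_j&=\delta_{i_j,i_{j+1}}(\delta_{l,j+1}-\delta_{l,j}),\\
\psi_{j+1}\psi_j\psi_{j+1}-\psi_j\psi_{j+1}\psi_j&=\delta_{i_j,i_{j+2}}\,
\frac{Q_{i_ji_{j+1}}(y_{j+2},y_{j+1})-Q_{i_ji_{j+1}}(y_j,y_{j+1})}{y_{j+2}-y_j}.
\end{align*}
The generators $y_j$ on red strands give central elements. We set them equal to zero and call the result $H$. It is graded, with $x_{p,i,t}$ of the same degree as a dot labelled $i$.

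By the basis theorem \cite[Theorem 3.7]{Ro}, $H$ is free over the polynomial ring $S[y]$ in the black dots, with basis $\psi_we(\i)$. Here one reduced word is chosen for each permutation $w$. In particular $H$ is free of finite rank over its central subalgebra $Z=S[y]^{S_\nu}$.

For an ordering $u$ of $R$, let $e_u$ be the sum of the $e(\i)$ whose red entries appear in the order $u$. Define
\[
A_u=e_uHe_u,\qquad P_\i=A_ue(\i).
\]
For $\mathfrak{sl}_2$ with all labels equal to $1$, the algebra $A_u$ is $\widetilde W(n,k)$ of \cite{KSu}, up to sign conventions. In general, setting the red dots to zero gives Webster's algebra $\widetilde T$.

\subsection{Braiding bimodules}
Put $B_{u'u}=e_{u'}He_u$. If $u'$ is obtained from $u$ by exchanging two neighbours, this is the redotted form of Webster's braiding bimodule. The functors $B_{u'u}\otimes^L_{A_u}-$ are equivalences and satisfy the braid relations. For $\widetilde T$ this is due to Webster \cite{We1}, and Proposition \ref{proprees} includes a proof for $A_u$. We write $\B_\beta$ for the functor attached to a braid $\beta\colon u\to u'$.

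\subsection{Braids and arcs}
\label{subsectionarcs}
Let $\Sigma=\mathbb{R}\times[-1,1]$ and $\ell=\mathbb{R}\times\{0\}$. An ordering of a finite set is drawn as a row of marked points on $\ell$. A braid $C\to D$ is an isotopy class of orientation-preserving homeomorphisms of $\Sigma$ which preserve each boundary line and take the marked points of $C$ to those of $D$.

Let $\langle C,D\rangle$ be the positive permutation braid, in which a point moving to the right passes above the points it overtakes. A sequence of orderings $C,C',C''$ is \emph{reduced} if no two elements change their relative order twice. The braid groupoid is generated by the $\langle C,D\rangle$, subject to $\langle C',C''\rangle\langle C,C'\rangle=\langle C,C''\rangle$ for reduced sequences.

An \emph{arc} is an embedded path from the bottom of $\Sigma$ to the top which misses the marked points. An arc transverse to $\ell$ can be drawn with two vertical rays, semicircles above $\ell$ (caps) and semicircles below $\ell$ (cups). It is \emph{taut} if there is a marked point between the ends of every cap and every cup. Disjoint arcs can be made taut simultaneously, by removing innermost empty half-discs. For $s\in\gamma\cap\ell$, let $d(s)$ be the number of clockwise half-turns minus the number of counterclockwise half-turns made by $\gamma$ before it reaches $s$.

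Now take a sequence $\i$ with red order $u$, and a braid $\beta\colon u\to u'$. Name the black entries of $\i$ by the elements of $K$, and let $v_b$ be the vertical line through $b$. Regard only the red points as marked. Choose a representative $\phi$ of $\beta$ for which all arcs $\gamma_b=\phi(v_b)$ are taut. For
\[
\s=(s_b)\in\Gamma(\beta,\i):=\prod_{b\in K}(\gamma_b\cap\ell),
\]
let $\i(\s)$ be the sequence read along $\ell$ from the red points and the points $s_b$, where $s_b$ has label $i_b$. Put $d(\s)=\sum_bd(s_b)$.

\begin{ex}
Let $n=2$, let all black strands lie between the red ones, and let $\beta$ be the positive generator. Each $\gamma_b$ crosses $\ell$ on the left, in the middle and on the right, with $d=0,1,0$. So $\Gamma(\beta,\i)$ has $3^k$ elements.
\end{ex}

\section{The nil category}
\label{sectionnil}

\subsection{Definitions}
Let $E$ be a finite set. The objects of the category $\N(E)$ are the orderings of $E$. The space $\Hom(C,D)$ is one-dimensional with basis $[C,D]$, and
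\[
[C',C'']\circ[C,C']=\begin{cases}[C,C'']&\text{if $C,C',C''$ is reduced,}\\0&\text{otherwise.}\end{cases}
\]
For a set $\mathcal U$ of objects, let $D(\mathcal U)$ be the derived category of covariant modules over the full subcategory on $\mathcal U$. Its indecomposable projectives are $P_C=\Hom(C,-)$.

For two sets $\mathcal U,\mathcal V$, the morphisms from $\mathcal U$ to $\mathcal V$ form a bimodule. Derived tensor product with it is a functor $F_{\mathcal V\mathcal U}\colon D(\mathcal U)\to D(\mathcal V)$. Composition of morphisms gives associative natural transformations
\[
\mu\colon F_{\mathcal W\mathcal V}F_{\mathcal V\mathcal U}\to F_{\mathcal W\mathcal U}.
\]
If $\mathcal U\subset\mathcal V$, then $F_{\mathcal V\mathcal U}$ is induction and its right adjoint $F_{\mathcal U\mathcal V}$ is restriction. The map $\mu$ is an isomorphism whenever $\mathcal U\subset\mathcal V$ or $\mathcal W\subset\mathcal V$.

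We identify an ordering of a subset of $E$ with the set of all orderings of $E$ extending it. Write $E=R\sqcup K$.

\begin{prop}
\label{propnil}
Let $u,u',u''$ be orderings of $R$.
\begin{enumerate}
\item If $u,u',u''$ is reduced, then $\mu\colon F_{u''u'}F_{u'u}\to F_{u''u}$ is an isomorphism.
\item The functor $F_{u'u}$ is an equivalence.
\end{enumerate}
\end{prop}

The proof is by induction on $|K|$, and the case $K=\emptyset$ is clear. Fix $b\in K$. The letters $a,c,l,m,r,z$ denote orderings of $R\cup\{b\}$, for which we may assume the proposition. A map in $D(u)$ is an isomorphism if its restriction to every $z$ extending $u$ is one. Every $P_C$ in $D(u)$ is induced from some $D(a)$.

\subsection{Two lemmas}

\begin{lemma}
\label{lemmapass}
Let $a$ and $a'$ extend $u$ and $u'$, and suppose the same elements lie to the left of $b$ in both. Then
\[
F_{u'u}F_{ua}\cong F_{u'a}\cong F_{u'a'}F_{a'a}.
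\]
\end{lemma}

\begin{proof}
The first isomorphism holds because $a\subset u$. For the second, restrict $\mu$ to $z\subset u'$. Passing from $a$ to $a'$ reverses only pairs in $R$, and passing from $a'$ to $z$ reverses only pairs containing $b$. So $a,a',z$ is reduced.
\end{proof}

Next let $u'$ be obtained from $u$ by exchanging two adjacent strings $\mathbf p$ and $\mathbf q$, which may be empty. Omitting the other elements, put
\[
u=\mathbf{pq},\quad u'=\mathbf{qp},\qquad
a=\mathbf p\,b\,\mathbf q,\quad l=b\,\mathbf{qp},\quad m=\mathbf q\,b\,\mathbf p,\quad r=\mathbf{qp}\,b.
\]
The sequences $a,l,m$ and $a,r,m$ are reduced. Let $u,u',u''$ be reduced, and set
\[
G=F_{u''a},\qquad G_c=F_{u''c}F_{ca}\quad(c=l,m,r).
\]
We have maps $\mu\colon G_c\to G$. There is also a map
\[
G_m\cong F_{u''m}F_{ml}F_{la}\xrightarrow{\ \mu\ }G_l,
\]
and similarly a map $G_m\to G_r$. Both composites $G_m\to G$ equal $\mu$, so these maps form a commutative square.

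\begin{lemma}
\label{lemmasquare}
For $Y\in D(a)$, the sequence
\begin{equation}
\label{triangle}
G_mY\longrightarrow G_lY\oplus G_rY\longrightarrow GY,
\end{equation}
with a sign on one arrow, is part of a distinguished triangle. It gives short exact sequences on cohomology.
\end{lemma}

\begin{proof}
Restrict to $z\subset u''$. In $z$ all of $\mathbf q$ is to the left of all of $\mathbf p$. Hence $b$ is to the left of all of $\mathbf p$, or to the right of all of $\mathbf q$.

In the first case $a,l,z$ and $r,m,z$ are reduced. So $G_l\to G$ and $G_m\to G_r$ restrict to isomorphisms. In the second case $a,r,z$ and $l,m,z$ are reduced, and the other two sides of the square restrict to isomorphisms.

Thus \eqref{triangle} is split short exact after each restriction. Any map from the cone of the first arrow to $GY$ which extends the second arrow is therefore an isomorphism.
\end{proof}

\subsection{The braid group action}

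\begin{proof}[Proof of Proposition \ref{propnil}]
By associativity and induction on length, we may assume that $u'$ is obtained from $u$ by exchanging two neighbours $p,q$, with $p$ on the left.

(1) We must show that $\mu\colon F_{u''u'}F_{u'a}\to F_{u''a}$ is an isomorphism for every $a\subset u$. If $b$ is not between $p$ and $q$, Lemma \ref{lemmapass} identifies this map with $F_{u''a'}F_{a'a}\to F_{u''a}$. It is an isomorphism because $a,a',z$ is reduced for all $z\subset u''$.

If $b$ is between $p$ and $q$, apply $F_{u''u'}$ to the triangle \eqref{triangle} for $u'$. The result maps to \eqref{triangle} for $u''$ by $\mu$. The first two components of this map are isomorphisms, since $l,m,r\subset u'$. Hence both sequences are short exact on cohomology, and the third component is an isomorphism.

(2) Put $F=F_{u'u}$. By the two lemmas, $F$ preserves perfect complexes. Its image contains the perfect complexes induced from any $c\subset u'$ other than $m$, by Lemma \ref{lemmapass}. By \eqref{triangle}, the subcategory generated by the image also contains those induced from $m$. It remains to prove that $F$ is fully faithful on perfect complexes.

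Take $a,a_1\subset u$, objects $Y\in D(a)$ and $Y_1\in D(a_1)$, and put $M=F_{ua_1}Y_1$. We consider
\begin{equation}
\label{homs}
\Hom(Y,F_{aa_1}Y_1)=\Hom(F_{ua}Y,M)\xrightarrow{\ F\ }\Hom(F_{u'a}Y,FM).
\end{equation}
For $c\subset u'$, compose with $F_{u'c}F_{ca}Y\to F_{u'a}Y$ and use adjunction. This gives the map
\[
\rho_c\colon\Hom(Y,F_{aa_1}Y_1)\to\Hom(F_{ca}Y,F_{ca_1}Y_1),\qquad f\mapsto\mu\circ F_{ca}(f).
\]
By induction, $\rho_c$ is bijective when $a_1,a,c$ is reduced. If $b$ is not between $p$ and $q$ in $a$, we take $c=a'$ and conclude by Lemma \ref{lemmapass}.

Otherwise use \eqref{triangle} with $u''=u'$. In $a_1$, the element $b$ is to the right of $p$ or to the left of $q$. The two cases are symmetric, so assume the first. Then $a_1,a,l$ and $a_1,r,m$ are reduced. The second fact shows, as for $\rho_c$, that $\Hom(G_rY,FM)\to\Hom(G_mY,FM)$ is bijective, and the same holds for all shifts of $M$. By the triangle, $\Hom(GY,FM)\to\Hom(G_lY,FM)$ is bijective. Its composite with \eqref{homs} is the bijection $\rho_l$. So \eqref{homs} is bijective.
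\end{proof}

Thus every braid $\beta$ on $R$ has an equivalence $F_\beta$, well defined up to isomorphism, with $F_{\langle u,u'\rangle}=F_{u'u}$. The same holds for braids on $R\cup\{b\}$.

\section{Resolutions in the nil category}
\label{sectionresolutions}

\subsection{Removing one black strand}
Let $a$ extend $u$, and let $v$ be the vertical line through $b$. Represent $\beta\colon u\to u'$ by a homeomorphism $\phi$ such that $\gamma=\phi(v)$ is taut. For $s\in\gamma\cap\ell$, let $a_s$ be the extension of $u'$ with $b$ at $s$. Define a braid $g_s\colon a\to a_s$ by sliding $b$ along $v$ to $\phi^{-1}(s)$ and then applying $\phi$.

\begin{prop}
\label{proponestrand}
For $Y\in D(a)$, the object $F_\beta F_{ua}Y$ is an iterated extension of the objects
\[
F_{u'a_s}F_{g_s}Y[d(s)],\qquad s\in\gamma\cap\ell,
\]
each occurring once.
\end{prop}

\begin{proof}
We use induction on $|\gamma\cap\ell|$.

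\emph{One intersection point.} The braid $g_s$ takes $v$ to a vertical line. It is therefore a product of elementary braids and their inverses, each taking place on one side of $b$. Lemma \ref{lemmapass} gives the claim.

\emph{Exchanging two strings.} Let $\sigma=\langle\mathbf{pq},\mathbf{qp}\rangle$ and $a=\mathbf p\,b\,\mathbf q$. The arc $\sigma(v)$ goes up at $l$, over $\mathbf q$, down at $m$, under $\mathbf p$, and up at $r$. Its three intersection points have braids $\langle a,l\rangle$, $\langle a,m\rangle$, $\langle a,r\rangle$ and degrees $0,1,0$. The claim is Lemma \ref{lemmasquare} with $u''=u'$.

We also need the mirror image of this case. Put $l_0=b\,\mathbf{pq}$ and $r_0=\mathbf{pq}\,b$. Apply $F_\sigma^{-1}$ to \eqref{triangle}, set $Y'=F_{ma}Y$, and use Lemma \ref{lemmapass}. We obtain a triangle
\[
F_\sigma^{-1}F_{u'm}Y'\to F_{ul_0}F_{ml_0}^{-1}Y'\oplus F_{ur_0}F_{mr_0}^{-1}Y'\to F_{ua}F_{ma}^{-1}Y'.
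\]
The braids appearing here are negative permutation braids, and the middle intersection point has degree $-1$. Reflection in $\ell$ exchanges positive and negative permutation braids, so this is the claim for $\sigma^{-1}$.

\emph{The general case.} Suppose $\gamma$ meets $\ell$ at least three times. We claim that some outermost cap precedes some outermost cup along $\gamma$. Any cap or cup ending at the leftmost or rightmost point of $\gamma\cap\ell$ is outermost. If $\gamma$ goes down at one of these two points, take the cap before that point and the cup after it. If $\gamma$ goes up at both, take the cap after the earlier point and the cup before the later one.

Replace this cap by two vertical rays going up, and this cup by two vertical rays going down. Then $\gamma$ breaks into three disjoint taut arcs $\gamma^1,\gamma^2,\gamma^3$, whose intersections with $\ell$ partition $\gamma\cap\ell$. The arcs $\gamma^1$ and $\gamma^2$ are adjacent at the top, and $\gamma^2$ and $\gamma^3$ are adjacent at the bottom. So $\gamma^2$ lies between the other two.

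Choose a braid $\eta$ taking three vertical lines to these three arcs. Let $\tau$ be the exchange of the two strings between the three lines, taken positive if $\gamma^1$ is the leftmost arc and negative otherwise. Then $\eta^{-1}(\gamma)$ is the arc considered above for $\tau$. Hence
\[
\beta=\eta\,\tau\,\delta,
\]
where $\delta$ takes $v$ to a vertical line.

Apply the first case to $\delta$, the second case to $\tau$, and the induction hypothesis to $\eta$ and each $\gamma^j$. We obtain one object for each $s\in\gamma\cap\ell$. For $s\in\gamma^j$, the product of the three resulting braids is $g_s$. Indeed, $b$ can be slid along $\gamma$ to $s$ by first sliding it to the image of the $j$th intersection point for $\tau$, and then along $\gamma^j$. The degrees add up to $d(s)$ because the total turning of each $\gamma^j$ is zero.
\end{proof}

\subsection{All black strands}
Let $C$ be an ordering of $R\sqcup K$ extending $u$. Define the arcs $\gamma_b$ as in Section \ref{subsectionarcs}. A tuple $\s\in\prod_b(\gamma_b\cap\ell)$ determines an ordering $C(\s)$ extending $u'$.

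\begin{prop}
\label{propall}
The object $F_\beta P_C$ is represented by a complex with one term $P_{C(\s)}$ in homological degree $d(\s)$ for each $\s$. If $|K|=1$, this complex can be chosen minimal.
\end{prop}

\begin{proof}
We use induction on $|K|$. Choose $b\in K$ and let $a$ be the restriction of $C$ to $R\cup\{b\}$. Then $P_C$ is induced from the projective $P_C\in D(a)$, to which we apply Proposition \ref{proponestrand}.

The slide defining $g_s$ is supported near $v_b$. So $g_s$ has a representative taking $v_{b'}$ to $\gamma_{b'}$ for all $b'\neq b$. These arcs remain taut when $s$ is added to the marked points. By induction, $F_{g_s}P_C$ is an iterated extension of the $P_{C(\s)}[d(\s)-d(s)]$ with $s_b=s$. The first claim follows by taking cones in the homotopy category of projectives.

Now let $K=\{b\}$. Give $[D,D']$ the degree $\langle D,D'\rangle$ in the braid groupoid of $R\cup\{b\}$. Degrees multiply whenever a product is non-zero, so we may consider modules graded by the braids starting at $C$. All our bimodules and all the maps $\mu$ are homogeneous, and the inverse functors are adjoints. The construction can therefore be carried out in graded modules. The term indexed by $s$ is then generated in degree $g_s$.

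An invertible component of the differential would force $g_s=g_{s'}$ for some $s\neq s'$. By the Birman exact sequence, the part of $\gamma$ between $s$ and $s'$ would then be homotopic into $\ell\smallsetminus R$ in $\Sigma\smallsetminus R$. But $\Sigma\smallsetminus R$ retracts to a graph with a vertex for each component of $\ell\smallsetminus R$, and with one edge above and one edge below each red point. Since $\gamma$ is taut, the part in question is a non-empty reduced path in this graph. This is a contradiction.
\end{proof}

\section{$A_u$ as a deformation}
\label{sectiondeformation}

\subsection{The crossing filtration}
Filter $H$ by the number of crossings, and let $\mathbf H$ be the Rees algebra over $\Bbbk[\hbar]$. Define $\mathbf A_u$ and $\mathbf B_{u'u}$ using the idempotents $e_u$. By the basis theorem they are free of finite rank over $Z[\hbar]$. Setting $\hbar=1$ recovers $A_u$ and $B_{u'u}$.

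The algebra $\mathbf H$ is bigraded by crossing number and degree. Add a large multiple of the first grading to the second. The result is a non-negative grading whose degree zero part is spanned by the $e(\i)$. In particular the modules $\mathbf A_ue(\i)$ are the indecomposable graded projectives, and graded Nakayama arguments apply.

In $\mathbf H/\hbar$ the dots slide through crossings, double crossings vanish, and the braid relations hold exactly. So replacing each $b$ by its label defines a functor $\pi$ from $\N(R\sqcup K)$ to $\mathbf H/\hbar$, and
\begin{equation}
\label{crossed}
e(\i)\,(\mathbf H/\hbar)\,e(\pi C)=\bigoplus_{\pi D=\i}S[y]\otimes\Hom(C,D).
\end{equation}
Thus $\mathbf H/\hbar$ is Morita equivalent to the crossed product of $\N(R\sqcup K)\otimes S[y]$ with $S_\nu$. By \eqref{crossed}, induction $\pi_!$ is exact and intertwines $F_{u'u}$ with derived tensor product by $\mathbf B_{u'u}/\hbar$.

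\begin{prop}
\label{proprees}
The bimodules $\mathbf B_{u'u}$ give derived equivalences satisfying the braid relations. The resulting functors $\B_\beta$ commute with base change along any homomorphism of commutative algebras $Z[\hbar]\to Z'$.
\end{prop}

\begin{proof}
Write $\mathbf B$, $\mathbf A$, $\mathbf A'$ for $\mathbf B_{u'u}$, $\mathbf A_u$, $\mathbf A_{u'}$. Tensoring with $\mathbf B$ is an equivalence if $\mathbf B$ is a perfect $\mathbf A'$-module and the maps
\[
\mathbf A\to\RHom_{\mathbf A'}(\mathbf B,\mathbf B),\qquad
\mathbf B\otimes^L_{\mathbf A}\RHom_{\mathbf A'}(\mathbf B,\mathbf A')\to\mathbf A'
\]
are quasi-isomorphisms. For the nil category these conditions hold by Proposition \ref{propnil}. They survive tensoring with $S[y]$ and taking the crossed product, so they hold modulo $\hbar$.

The minimal graded resolution of $\mathbf B$ reduces modulo $\hbar$ to that of $\mathbf B/\hbar$. It is therefore finite. The cones of the two maps have finitely generated graded cohomology and vanish modulo $\hbar$, so they vanish. The same argument shows that $\mathbf B_{u''u'}\otimes^L\mathbf B_{u'u}\to\mathbf B_{u''u}$ is a quasi-isomorphism for reduced sequences.

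The last statement follows from freeness over $Z[\hbar]$ and the fact that $\mathbf B$ is perfect.
\end{proof}

\subsection{Moving the red dots}
Call a family of subsets $R_b\subset R$, $b\in K$, \emph{admissible} if
\[
\#\{b\mid i_b=i,\ p\in R_b\}\leq\lambda_p^i\qquad\text{for all $p$ and $i$.}
\]
The data are stable exactly when the family $R_b=R$ is admissible.

Given an admissible family, choose distinct scalars $t_b$ with $Q_{i_bi_{b'}}(t_b,t_{b'})\neq0$ whenever $i_b\neq i_{b'}$. By admissibility we can give values to the red dots so that
\[
f_{p,i_b}(t_b)=0\iff p\in R_b.
\]
These choices define a point $\xi\colon Z\to\Bbbk$. We denote base change along $\xi$ by a subscript. Let $\beta_b$ be the braid formed by the strands of $\beta$ in $R_b$, and let $C_b$ be the restriction of an ordering $C$ to $R_b\cup\{b\}$.

\begin{prop}
\label{propfiber}
The algebra $(A_u)_\xi$ is Morita equivalent to the tensor product over $b\in K$ of the one-strand nil categories with red set $R_b$, ordered by $u$. Under this equivalence
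\[
(P_\i)_\xi=\bigoplus_{\pi C=\i}\ \boxtimes_b\,P_{C_b},\qquad
(\B_\beta P_\i)_\xi\cong\bigoplus_{\pi C=\i}\ \boxtimes_b\,F_{\beta_b}P_{C_b}.
\]
\end{prop}

\begin{proof}
Since the $t_b$ are distinct, $e(\i)$ splits in $H_\xi$ as a sum of idempotents $e_C$ with $\pi C=\i$. On $e_C$, the dot in the position of $b$ acts by $t_b$.

Let $\varphi_j$ be $\psi_jy_j-y_j\psi_j$ on two strands with equal labels, and $\psi_j$ otherwise. These intertwiners satisfy the braid relations and permute the dots. Moreover $\varphi_j^2=1$ for equal labels and $\varphi_j^2=Q_{i_ji_{j+1}}(y_j,y_{j+1})$ otherwise \cite[Section 1.3]{KKK}. The $\varphi_we_C$ are triangular with respect to the $\psi_we_C$, with non-zero diagonal coefficients. So they form a basis of $H_\xi$.

Hence each $e_DH_\xi e_C$ is one-dimensional. The product of two basis elements is a basis element multiplied by one scalar for each pair that is reversed twice. For two black elements this scalar is non-zero. For a pair $(b,p)$ it is $f_{p,i_b}(t_b)$. Rescaling one of the two crossings of each pair, we may assume that all the non-zero scalars equal $1$.

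Then $C\mapsto(C_b)_b$, together with $[C,D]\mapsto\bigotimes_b[C_b,D_b]$, is an equivalence of categories for each $u$. The same formula identifies $(B_{u'u})_\xi$ with the tensor product of the one-strand bimodules. Indeed, the left and right actions never reverse a pair of red elements. A crossing of two red strands which are not both in $R_b$ acts as the identity on the factor $b$. Proposition \ref{proprees} now gives the formula for an arbitrary braid.
\end{proof}

\section{Minimal complexes and entropy}
\label{sectionmain}

\subsection{Main results}

\begin{theorem}
\label{theoremminimal}
Let $\beta\colon u\to u'$ be a braid. Then $\B_\beta P_\i$ is represented by a complex $X$ of graded projective $A_{u'}$-modules with
\[
X_j=\bigoplus_{\s\in\Gamma(\beta,\i),\ d(\s)=j}P_{\i(\s)},
\]
up to grading shifts of the summands. If the data are stable, then $X$ is minimal.
\end{theorem}

\begin{proof}
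Choose $C$ with $\pi C=\i$. Let $\mathbf X$ be the minimal bigraded complex representing $\B_\beta\mathbf A_ue(\i)$. Then $\mathbf X/\hbar$ is minimal and represents $\pi_!F_\beta P_C$.

Apply $\pi_!$ to the complex of Proposition \ref{propall}. This gives a second complex representing the same object, with the terms listed in the theorem. Tensor both complexes with the degree zero part of $\mathbf A_{u'}/\hbar$. The first then has zero differential and is the homology of the second. So the listed terms are those of $\mathbf X$, together with pairs of equal terms in adjacent degrees. Add a contractible complex to $\mathbf X$ for each pair and set $\hbar=1$. This gives $X$.

Now let the data be stable, and choose $\xi$ for the family $R_b=R$. Each term of $X$ becomes a sum of $|S_\nu|$ indecomposable projectives at $\xi$. So the terms of $X_\xi$ have
\[
|S_\nu|\cdot\prod_b|\gamma_b\cap\ell|
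\]
indecomposable summands in total.

On the other hand, Proposition \ref{propfiber} writes $X_\xi$, up to homotopy, as a sum of $|S_\nu|$ tensor products of one-strand complexes. By Proposition \ref{propall}, the factors can be taken minimal with $|\gamma_b\cap\ell|$ terms. A tensor product of minimal complexes is minimal. Thus the minimal model of $X_\xi$ has as many summands as $X_\xi$ itself, and $X_\xi$ has no non-zero contractible summand.

A non-zero graded projective module is free over $Z$, so it remains non-zero at $\xi$. Hence $X$ has no non-zero contractible summand either.
\end{proof}

\begin{corollary}
For stable data and any simple graded $A_{u'}$-module $L$, ignoring gradings,
\[
\dim\Ext^j(\B_\beta P_\i,L)=\sum_{\s\in\Gamma(\beta,\i),\ d(\s)=j}\dim e(\i(\s))L .
\]
\end{corollary}

\begin{proof}
The complex $\Hom(X,L)$ has zero differential.
\end{proof}

\begin{remark}
Theorem \ref{theoremminimal} and its corollary hold for $\widetilde T$ as well, since setting the red dots to zero commutes with $\B_\beta$ and preserves minimality. More generally, $X$ stays minimal over any graded quotient of $A_{u'}$, such as the cyclotomic quotient.
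\end{remark}

\subsection{Entropy}
Let $A$ be $A_u$ or $\widetilde T$. For a perfect complex $M$, let $\delta(M)$ be the least number of shifted copies of $A$ from which one can build, by extensions, an object having $M$ as a summand. For a pure braid $\beta$, the categorical entropy \cite{DHKK} is
\[
\hcat(\B_\beta)=\lim_{m\to\infty}\frac1m\log\delta(\B_\beta^mA).
\]

Let $\iota(\beta)$ be the maximum of $|\gamma\cap\ell|$ over the taut images $\gamma$ of vertical lines under $\beta$. Up to a constant factor, it is the maximal length of the images of a set of generators of $\pi_1(\Sigma\smallsetminus R)$. The exponential growth rate of this length is the least topological entropy in the isotopy class \cite{FLP, Bo}. Hence
\begin{equation}
\label{growth}
\lim_{m\to\infty}\frac1m\log\iota(\beta^m)=\htop(\beta).
\end{equation}

\begin{theorem}
\label{theorementropy}
For every pure braid $\beta$ and every admissible family $(R_b)$,
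\[
\sum_{b\in K}\htop(\beta_b)\ \leq\ \hcat(\B_\beta)\ \leq\ k\,\htop(\beta).
\]
In particular, $\hcat(\B_\beta)=k\,\htop(\beta)$ for stable data.
\end{theorem}

\begin{proof}
Let $N_m$ be the number of indecomposable summands in the terms of the minimal graded complex representing $\B_\beta^mA$. It is the same for $A_u$ and $\widetilde T$. Each summand is a summand of $A$, so $\delta(\B_\beta^mA)\leq N_m$.

Let $L$ be the quotient of $A$ by its graded radical. The total dimension of $\Ext^*(-,L)$ is subadditive in triangles. It is at least $N_m$ on $\B_\beta^mA$, and it equals $\dim L$ on $A$. So $N_m\leq\dim L\cdot\delta(\B_\beta^mA)$, and $\hcat(\B_\beta)$ is the exponential growth rate of $N_m$.

Theorem \ref{theoremminimal} gives $N_m\leq c\,\iota(\beta^m)^k$, with $c$ independent of $m$.

For the lower bound, take the point $\xi$ attached to $(R_b)$. The position of each $b$ relative to $R_b$ can be prescribed independently. So for each $m$ there is an ordering $C$ for which the minimal complex of $F_{\beta_b}^mP_{C_b}$ has $\iota(\beta_b^m)$ terms for every $b$, by Proposition \ref{propall}. An indecomposable graded projective has at most $|S_\nu|$ indecomposable summands at $\xi$. Proposition \ref{propfiber} therefore gives
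\[
|S_\nu|\,N_m\geq\prod_b\iota(\beta_b^m).
\]
Both inequalities now follow from \eqref{growth}.
\end{proof}

\begin{corollary}
Let $\beta$ be obtained from a pure braid $\beta_0$ by replacing each strand with at least $k$ parallel strands, and let $n$ be the number of strands of $\beta$. Then the entropy of $\B_\beta$ on perfect complexes over $\widetilde W(n,k)$ is $k\,\htop(\beta_0)$.
\end{corollary}

\begin{proof}
When all red labels equal $1$, a family is admissible exactly when its members are disjoint. Choose $k$ disjoint sets $R_b$, each containing one strand from every cable. Then $\beta_b=\beta_0$ for all $b$. Since $\htop(\beta)=\htop(\beta_0)$, the two bounds in Theorem \ref{theorementropy} agree.
\end{proof}

\section{References}

\def\refname{}
\end{document}
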